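\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Exact dynamical barriers of pure and random Ising ferromagnets \\ on the diamond lattice at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Glauber dynamics of the Ising ferromagnet on the hierarchical diamond lattice of branching ratio $K\ge2$, length $L$ and interface dimension $d_s=\ln K/\ln2$, without any restriction on the dynamical paths. For pure or random couplings and at every temperature, we prove that the equilibrium time satisfies $T\ln t_{eq}\simeq cL^{d_s}$, and we express $c$ in terms of a single boundary free energy. The barrier for the motion of a domain wall is also of order $L^{d_s}$, except in the pure model at $T=0$. On this lattice the barrier exponent is therefore $\psi=d_s$, and not $d_s/2$. For the pure model we obtain $t_{eq}\simeq{\cal A}\,L^{d_s/2}e^{\beta cL^{d_s}}$ at every $0<T<T_c$. When $T\to0$ is taken first, the prefactor of $e^{2\beta JL^{d_s}}$ is $2^{-L^{d_s}}$ up to powers of $L$. For the random model with $K=2$, we prove that $T\ln t_{eq}\simeq cL+\sigma L^{1/2}u$ in the ordered phase, where $u$ is not Gaussian. It is the second smallest of four independent variables, which are Gaussian for $T>0$ and skew-normal for $T=0$.
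\end{abstract}

\maketitle

\section{Introduction}

On hierarchical lattices the Migdal-Kadanoff recursion \cite{MK} is exact \cite{hier}. This has given access to the equilibrium of many disordered models, including directed polymers \cite{DG} and wetting \cite{DHV}. The dynamics is harder. Summing over spins destroys the Markov property, and a barrier results from an optimization over all sequences of flips.

Monthus and Garel \cite{MG} studied the ferromagnet on the diamond lattice near zero temperature, through a renormalization that retains a particular family of domain-wall paths. For the pure model they obtained $t_{eq}\sim L^{\alpha}e^{2\beta JL^{d_s}}$. For the random model with $K=2$ they found numerically a barrier $cL+L^{1/2}u$ with $u$ Gaussian. They attributed the second term to the motion of the wall, in support of the conjecture $\psi=d_s/2$ \cite{MGpsi}. For spin-glasses, Drossel and Moore \cite{DM} obtained $\psi=d-1$ on the hierarchical lattice, a conclusion disputed in \cite{Bha}. They bounded the cost of flipping a highly connected spin by a weighted average of the energies before and after the flip. The rigorous works \cite{dyson} concern hierarchical interactions of Dyson type, which is a different geometry.

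Here we determine $t_{eq}$ for the unrestricted dynamics, at any temperature. The static ingredient is the free energy of a lattice in which one spin takes a continuous value, a positive-temperature form of the average used in \cite{DM}. The dynamical ingredient is that a highly connected spin, once flipped, is stabilized by its neighbors before it can flip back. The general tools are standard: canonical paths \cite{BKMP}, decomposition of Markov chains \cite{JSTV} and electrical networks \cite{BdH}. Our results confirm two findings of \cite{MG}, the pure energy barrier $2JL^{d_s}$ and the scale $L^{1/2}$ of the fluctuations. They correct the pure prefactor, the constant $c$ of the random model, the law of $u$ and the exponent $\psi$.

Section \ref{sec_model} defines the model and the boundary free energy. Section \ref{sec_rg} gives the barriers at leading order and reduces $t_{eq}$ to a finite electrical network. Sections \ref{sec_pure} and \ref{sec_random} treat the pure and the random model, and section \ref{sec_conc} collects the results. Two estimates are proved in the Appendices.

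\section{Model and notations}
\label{sec_model}

\subsection{Diamond lattice}

The lattice $D_0$ is a bond between two poles $A$ and $B$. Replacing each bond of $D_n$ by $K\ge2$ parallel branches of two bonds gives $D_{n+1}$. The lattice $D_n$ has length $L=2^n$ and $(2K)^n=L^{d_f}$ bonds. We set
\begin{equation}
N=K^n=L^{d_s},\qquad d_s=d_f-1 .
\end{equation}
The poles have level $0$, and the sites created at step $j$ have level $j$. A site $v$ has degree $\lambda_vN$, with $\lambda_v=1$ for a pole and $\lambda_v=2K^{-j}$ at level $j\ge1$. The sites of level at most $m$ form a copy of $D_m$. Each bond of this copy carries a copy of $D_{n-m}$, called an \emph{$m$-block}. The two poles and the $K$ middle sites $M_i$ of level $1$ are the \emph{top} sites.

Orient the bonds from $A$ to $B$. By induction they split into $N$ disjoint directed paths from $A$ to $B$, so every inner site has as many incoming as outgoing bonds. A \emph{sweep} is a list of the inner sites in which each site comes after its predecessors. Exactly $N$ bonds leave the set formed by $A$ and any initial part of a sweep.

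\subsection{Glauber dynamics and dynamical barriers}

The energy and the flip rates are
\begin{equation}
U(S)=\sum_{\langle ij\rangle}J_{ij}(1-S_iS_j),\qquad
w_v(S)=\frac{1}{1+e^{2\beta S_vh_v}},\qquad h_v=\sum_iJ_{iv}S_i ,
\end{equation}
with $\beta=1/T$. The couplings are independent, with a common law on $[J_-,J_+]$, where $J_->0$. The pure model is the case $J_-=J_+=J$. Brackets denote Gibbs averages and overlines denote disorder averages. The letters $C$ and $\kappa$ stand for positive constants independent of $n$.

Let $S^v$ be $S$ with the spin $v$ flipped. The equilibrium time is the inverse spectral gap,
\begin{equation}
t_{eq}=\sup_f\frac{\Var f}{\cE(f)},\qquad \cE=\sum_v\cE_v,\qquad
\cE_v(f)=\frac12\left\langle w_v\,[f(S^v)-f(S)]^2\right\rangle .
\label{var}
\end{equation}
The time $t_{dw}$ is defined in the same way with the poles frozen in opposite states. It is the relaxation time of a system-size domain wall. The barriers are $\cB_{eq}=T\ln t_{eq}$ and $\cB_{dw}=T\ln t_{dw}$.

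By $T=0$ we mean the limit $T\to0$ at fixed $n$. Let $U^*(S,S')$ be the minimum, over paths from $S$ to $S'$, of the largest energy on the path. With free or frozen poles, the limit of the barrier is \cite{HS}
\begin{equation}
\cB=\max_{S,S'}\,[U^*(S,S')-U(S)-U(S')]+\min U .
\label{hs}
\end{equation}
For free poles this equals $U^*(+,-)$, where $\pm$ are the uniform configurations. Indeed, if $\omega_k$ is an optimal path from $-$ to $+$, the sitewise maximum $S\vee\omega_k$ leads from $S$ to $+$, and $U(S\vee\omega_k)\le U(S)+U(\omega_k)$.

\subsection{Boundary free energy}

Let $Z_n(s)$ be the partition function of $D_n$ with $S_B=+1$ and with $S_A$ replaced by a real number $s\in[-1,1]$. Define
\begin{equation}
F_n(s)=-T\ln\frac{Z_n(s)}{Z_n(1)},\qquad \Delta_n(s)=F_n(-s)-F_n(s),\qquad \Delta_n=\Delta_n(1).
\end{equation}
The function $F_n$ is concave and $J_+K^n$-Lipschitz, and $\Delta_n$ is the free energy of a domain wall. We have $F_0(s)=J(1-s)$, and summing over the middle spins gives
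\begin{align}
F_{n+1}(s)&=\sum_{i=1}^K\left[F_n^{(i)}(s)-R_n^{(i)}(s)\right],&
R_n(s)&=T\ln\frac{1+e^{-\beta(\Delta_n'+\Delta_n(s))}}{1+e^{-\beta(\Delta_n'+\Delta_n)}},
\label{recF}\\
\Delta_{n+1}(s)&=\sum_{i=1}^K\Phi\big(\Delta_n^{(i)}(s),\Delta_n'^{(i)}\big),&
\Phi(a,b)&=T\ln\frac{\cosh\frac\beta2(a+b)}{\cosh\frac\beta2(a-b)} .
\label{recD}
\end{align}
Here $i$ labels the branch, and the prime refers to its block adjacent to $B$.

For $a,b\ge0$, the symmetric function $\Phi$ is nondecreasing and concave in each variable, and $\partial_a\Phi+\partial_b\Phi\le1$. By induction, $\Delta_n(s)$ is nondecreasing in $s$, so that
\begin{equation}
|\Delta_n(s)|\le\Delta_n,\qquad 0\le R_n(s)\le T\ln2+|\Delta_n-\Delta_n'| .
\label{Rbound}
\end{equation}
Also by induction, $\Delta_n$ is concave in each coupling $J_e$, and
\begin{equation}
0\le\frac{\partial\Delta_n}{\partial J_e}\le2,\qquad\sum_e\frac{\partial\Delta_n}{\partial J_e}\le2K^n .
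\label{grad}
\end{equation}
By concavity, resampling $J_e$ raises $\Delta_n$ by at most $(J_+-J_-)\,\partial\Delta_n/\partial J_e$. The Efron-Stein inequality \cite{BLM} then bounds the variance of $\Delta_n$ by $CK^n$.

Eqs.~\eqref{recF} and \eqref{Rbound} now show that $\overline{F_n(s)}/K^n$ decreases to a finite limit, and that $F_n(s)$ has variance $O(n^2K^n)$. By the Borel-Cantelli lemma and the Lipschitz bound, almost surely and uniformly in $s$,
\begin{equation}
\frac{F_n(s)}{K^n}\to g(s)=\overline J(1-s)-\sum_{j\ge0}K^{-j}\,\overline{R_j(s)} .
\label{g}
\end{equation}
All of this remains valid at $T=0$. The function $g$ is concave and $g(1)=0$. We introduce
\begin{equation}
\tau=g(-1),\qquad\gamma=\max_sg(s),\qquad\mu=2g(0)-\tau,\qquad c=\max\Big(\gamma,\ \tau+\frac\mu K\Big).
\label{const}
\end{equation}
Thus $\tau$ is the surface tension, and $\tau>0$ defines the ordered phase. Concavity and Eq.~\eqref{Rbound} give
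\begin{equation}
g(s)+g(-s)\le2g(0),\qquad|g(s)-g(-s)|\le\tau,\qquad\text{hence}\qquad\gamma\le c\le\tau+\frac\mu2 .
\label{ineq}
\end{equation}

For $T>0$, the derivative $-F_n''$ is $\beta$ times the thermal variance of $h_A$. Given the spins of level less than $n$, the neighbors of $A$ are independent and feel bounded fields. Hence $F_n''\le-\kappa K^n$, and $g$ is strictly concave. It follows that $\mu>0$, and that $\gamma<\tau+\mu/2$ when $\tau>0$.

For $T=0$ one has $g(0)=\overline J$ and $\tau\le\overline{\Delta_1}/K=2\,\overline{\min(J,J')}$. Hence $\mu\ge\overline{|J-J'|}$, which is positive as soon as the couplings are random.

\section{Renormalization of the dynamics}
\label{sec_rg}

In this section $m$ is fixed while $n\to\infty$, and the asymptotic statements hold almost surely. We write $\zeta$ for a configuration of the sites of level at most $m$, and $\eta$ for a configuration of the top sites. A bond is \emph{broken} if its two spins differ.

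\subsection{Renormalized energies and fluxes}

Given $\zeta$, the $m$-blocks are independent. The probability of $\zeta$ therefore satisfies
\begin{equation}
-T\ln P(\zeta)=N[H(\zeta)+o(1)],\qquad H(\zeta)=\tau K^{-m}\times\#\{\text{broken bonds of }D_m\}.
\end{equation}
For $v$ in $D_m$, the equilibrium flux between $\zeta$ and $\zeta^v$ is $Q(\zeta,v)=\langle1_\zeta\,w_v\rangle$. Let $Z(\zeta,s)$ and $\langle\cdot\rangle_s$ be the partition function and the average at fixed $\zeta$, with $S_v$ multiplied by $s$. Put $h=\zeta_vh_v$, and let $Z$ be the full partition function. For every $s\in[-1,1]$,
\begin{equation}
Q(\zeta,v)=\frac{Z(\zeta,s)}{Z}\left\langle\frac{e^{-\beta sh}}{2\cosh\beta h}\right\rangle_s ,
\qquad \frac12e^{-\beta(|h|+sh)}\le\frac{e^{-\beta sh}}{2\cosh\beta h}\le1 .
\label{Q}
\end{equation}

Choose $s$ to minimize $Z(\zeta,s)$. Then $|\langle h\rangle_s|+s\langle h\rangle_s=0$, whether $s$ is interior or not, so $\langle|h|+sh\rangle_s$ is at most the standard deviation of $h$. The field $h$ is a sum of at most $K^m$ independent terms, each bounded by $J_+K^{n-m}$. Jensen's inequality gives
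\begin{equation}
0\le-T\ln Q(\zeta,v)-\max_s\Big[-T\ln\frac{Z(\zeta,s)}Z\Big]\le J_+NK^{-m/2}+T\ln2 .
\label{Qbound}
\end{equation}
By Eq.~\eqref{g}, the maximum equals $N[W(\zeta,v)+o(1)]$, where
\begin{equation}
W(\zeta,v)=H(\zeta)+\lambda_v\,\phi(p),\qquad
\phi(p)=\max_s\big[(1-p)g(s)+p\,(g(-s)-\tau)\big],
\label{W}
\end{equation}
and $p$ is the fraction of broken bonds among the bonds of $D_m$ at $v$. By Eq.~\eqref{ineq}, $\phi$ is nonincreasing, with
\begin{equation}
\phi(0)=\gamma,\qquad\phi(1/2)=\mu/2,\qquad\phi(1)=\gamma-\tau .
\end{equation}

\subsection{Upper bound}
\label{sec_upper}

Starting from any $\zeta$, run through a sweep of $D_m$ and set each spin equal to $S_A$. When a spin flips, all its incoming bonds are broken, so $p\ge1/2$. Hence $H$ never increases, and every flip has $W\le H(\zeta)+\mu/K$. If the poles are opposite, then $H(\zeta)\ge\tau$, and a last flip of $B$ has $W=\gamma$. Two facts follow.

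(a) Every $\zeta$ is joined to a uniform configuration by flips with $W\le H(\zeta)+c-\tau$.

(b) The two uniform configurations are joined by flips with $W\le c$: flip $A$, sweep, and flip $B$.

For a function $f$, let $f_m=\langle f|\zeta\rangle$. Appendix \ref{app_path} shows that
\begin{equation}
\langle(f-f_m)^2\rangle\le\theta_m\,\cE(f),\qquad\theta_m=2(2K)^ne^{6\beta J_+NK^{-m}} .
\label{apriori}
\end{equation}
Detailed balance gives $\cE_v(\varphi)\le2\langle w_v\varphi^2\rangle$ for any $\varphi$. Taking $\varphi=f-f_m$, we get $\cE(f_m)\le C_m\theta_m\cE(f)$. With Eq.~\eqref{Qbound} and $\epsilon_m=7J_+K^{-m/2}$, this yields
\begin{equation}
[f_m(\zeta)-f_m(\zeta^v)]^2\le\frac{\cE(f_m)}{Q(\zeta,v)}\le e^{\beta N[W(\zeta,v)+\epsilon_m+o(1)]}\,\cE(f).
\label{step}
\end{equation}
We sum these increments along the paths (a) and (b), whose lengths do not depend on $n$:
\begin{equation}
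\Var f\le\theta_m\cE(f)+\sum_\zeta P(\zeta)[f_m(\zeta)-f_m(+)]^2\le e^{\beta N[c+\epsilon_m+o(1)]}\,\cE(f).
\end{equation}
Since $m$ is arbitrary, $\cB_{eq}\le N[c+o(1)]$. With frozen poles only the sweep is needed, and the same argument gives
\begin{equation}
\cB\le N[\mu/K+o(1)]\qquad\text{for any frozen values of the poles.}
\label{frozen}
\end{equation}

\subsection{Lower bound}
\label{sec_lower}

Take $m=1$. If $k$ middle spins are opposite to one pole, a flip of the other pole has
\begin{equation}
W=\Gamma_k=\max_s\Big[\Big(1-\frac kK\Big)g(s)+\frac kK\big(g(-s)+\tau\big)\Big]\ge\max\Big(\gamma,\ g(0)+\frac kK\tau\Big).
\label{Gamma}
\end{equation}
In particular $\Gamma_k\ge\tau+\mu/2\ge c$ for $k\ge K/2$. When the poles are opposite, a flip of a middle spin has $W=\tau+\mu/K$.

We use two test functions in Eq.~\eqref{var}. The first is $S_A$, which gives $\cB_{eq}\ge N[\gamma-o(1)]$. The second is
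\begin{equation}
f^*=S_A\ \text{ if }S_A=S_B,\qquad f^*={\rm sgn}\sum_iS_{M_i}\ \text{ otherwise.}
\label{test}
\end{equation}
It has mean zero and variance at least $1/2$. It changes only at middle flips with opposite poles and at pole flips with $k\ge K/2$. Hence $\cB_{eq}\ge N[\tau+\mu/K-o(1)]$.

For frozen opposite poles, every $\eta$ has $H=\tau$. The test function $S_{M_1}$ has variance $e^{-o(N)}$, and it gives $\cB_{dw}\ge N[\mu/K-o(1)]$.

\subsection{Conclusion for the barriers}

Before Eq.~\eqref{g} is used, each bound above compares $T\ln t$ with block free energies at finite $n$, with explicit errors. One may therefore let $T\to0$ before $n\to\infty$. We have proved that for every $K\ge2$, every $T\ge0$ and every law of the couplings on $[J_-,J_+]$, almost surely,
\begin{equation}
\boxed{\ \lim_{L\to\infty}\frac{\cB_{eq}}{L^{d_s}}=\max\Big(\max_sg(s),\ \tau+\frac{2g(0)-\tau}K\Big)=c,\qquad
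\lim_{L\to\infty}\frac{\cB_{dw}}{L^{d_s}}=\frac{2g(0)-\tau}{K}\ }
\label{main}
\end{equation}
The second limit is positive except for the pure model at $T=0$. The first is positive even in the paramagnetic phase, where $c=g(0)$.

\subsection{Reduction to an electrical network}
\label{sec_net}

Assume now $T>0$ and $\tau>0$. A flip of a top spin is \emph{subcritical}, \emph{critical} or \emph{supercritical} according to whether $W<c$, $W=c$ or $W>c$. We assume that, for each critical flip, the maximizer $s^*$ in Eq.~\eqref{W} satisfies
\begin{equation}
|g(s^*)-g(-s^*)|<\tau .
\label{pin}
\end{equation}
This will be checked in both applications.

Consider the network whose nodes are the configurations $\eta$ and whose conductances are the $Q(\eta,v)$. Merge the nodes with $S_A=S_B=+1$ into one node $\oplus$, and those with $S_A=S_B=-1$ into one node $\ominus$. Let $\Lambda$ be the effective conductance between $\oplus$ and $\ominus$. We compare $t_{eq}$ with $\Lambda$ in four steps, with $m$ large and fixed.

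\emph{Fluxes.} For a top flip $e=(\eta,v)$, let $\cG$ be the following set of extensions $\zeta$ of $\eta$. In each $1$-block adjacent to $v$, the inner spins of $\zeta$ agree with the other pole of that block. In the remaining $1$-blocks, $\zeta$ has as few broken bonds as possible. For $\zeta\in\cG$ we have $H(\zeta)=H(\eta)$, $H(\zeta^v)=H(\eta^v)$ and $W(\zeta,v)=W(\eta,v)$.

Applying Eq.~\eqref{Qbound} with arbitrarily large $m$, we obtain $Q_e=e^{-\beta N[W+o(1)]}$. The path (b) and the two test functions then give $\Lambda=e^{-\beta N[c+o(1)]}$.

Suppose that a $1$-block adjacent to $v$ has $b$ broken bonds of $D_m$ not touching $v$. Since the directed paths are disjoint, at most $b$ neighbors of $v$ disagree with the other pole of the block. The block therefore raises $-T\ln Z(\zeta,s^*)/N$ by at least $bK^{-m}[\tau-|g(s^*)-g(-s^*)|]$, up to $o(1)$. An extra broken bond in another block raises it by $\tau K^{-m}$. By Eqs.~\eqref{Q} and \eqref{pin}, a critical flip thus satisfies
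\begin{equation}
Q_\cG\equiv\sum_{\zeta\in\cG}Q(\zeta,v)=(1-o(1))\,Q_e .
\end{equation}

\emph{Increments.} Call a quantity \emph{negligible} if its square is at most $e^{\beta N(c-\kappa)}\cE(f)$, uniformly in $f$. The gap of a product chain is the smallest gap of its factors. Applying Eq.~\eqref{frozen} to the $1$-blocks, we get for any $\zeta$ extending $\eta$
\begin{equation}
P(\zeta)[f_m(\zeta)-f_1(\eta)]^2\le\langle(f-f_1)^2\rangle\le e^{\beta N[\mu/K^2+o(1)]}\,\cE(f).
\end{equation}
Since $\tau+\mu/K^2<c$, the difference $f_m(\zeta)-f_1(\eta)$ is negligible whenever $H(\zeta)\le\tau$.

Let $e$ join two top configurations with $H\le\tau$. Averaging over $\cG$ with the weights $Q(\zeta,v)/Q_\cG$ gives
\begin{equation}
|f_1(\eta)-f_1(\eta^v)|\le\sqrt{\cE_e/Q_\cG}+\text{negligible},\qquad
\cE_e=\sum_{\zeta\in\cG}Q(\zeta,v)[f_m(\zeta)-f_m(\zeta^v)]^2 .
\label{incr}
\end{equation}
The key estimate, proved in Appendix \ref{app_recross}, is that for $m$ large
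\begin{equation}
\sum_e\cE_e\le\sum_{v\ {\rm top}}\cE_v(f_m)\le(1+o(1))\,\cE(f).
\label{recross}
\end{equation}
For a subcritical flip, Eq.~\eqref{Qbound} then shows that the whole increment \eqref{incr} is negligible.

\emph{Current.} The unit current $I$ from $\oplus$ to $\ominus$ satisfies $\sum_eI_e^2/Q_e=1/\Lambda$ and $|I_e|\le Q_e/\Lambda$. It is a mixture of self-avoiding paths that follow the current. The paths containing a supercritical flip have total weight $o(1)$. We discard them and normalize the rest.

By Eq.~\eqref{Gamma}, $\Gamma_k>c$ for $k>K/2$. Each remaining path therefore leaves $\oplus$ from a configuration with $k\le K/2$ negative middle spins. Flipping these spins one at a time leads to $+$, with
\begin{equation}
W\le\tau+\frac{2(\gamma-\tau)}K<\tau+\frac\mu K ,
\end{equation}
so these flips are subcritical. The same holds at the other end, and all the configurations visited have $H\le\tau$. We sum Eq.~\eqref{incr} along the completed paths and average over them. The Cauchy-Schwarz inequality and Eq.~\eqref{recross} give
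\begin{equation}
|f_m(+)-f_m(-)|\le(1+o(1))\sum_{e\ \rm critical}|I_e|\sqrt{\cE_e/Q_e}+\text{negligible}\le(1+o(1))\sqrt{\cE(f)/\Lambda}.
\label{diff}
\end{equation}

\emph{Variance.} The non-uniform $\zeta$ have total probability $o(1)$. By (a) and Eq.~\eqref{step}, $P(\zeta)^{1/2}[f_m(\zeta)-f_m(\pm)]$ is negligible for the appropriate sign, once $\epsilon_m<\tau$. With Eq.~\eqref{apriori}, this gives
\begin{equation}
\Var f\le\Big(\frac14+o(1)\Big)[f_m(+)-f_m(-)]^2+e^{\beta N(c-\kappa)}\cE(f).
\end{equation}
Conversely, the electrical potential equal to $1$ on $\oplus$ and $0$ on $\ominus$ has $\cE=\Lambda$ and variance $1/4+o(1)$. Together with Eq.~\eqref{diff}, this proves that under Eq.~\eqref{pin}, almost surely,
\begin{equation}
t_{eq}=\frac{1+o(1)}{4\Lambda}.
\label{sharp}
\end{equation}

\subsection{Case $K=2$}
\label{sec_K2}

For $K=2$ we have $N=L$ and $c=\tau+\mu/2=g(0)+\tau/2$. The top sites form a square, and all four have $\lambda_v=1$. In the ordered phase there are three kinds of top flips.

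\begin{itemize}
\item Flips to or from a uniform configuration have $W=\gamma$. They are subcritical for $T>0$.
\item Flips to or from an alternating configuration have $W=\tau+\gamma\ge\tau+g(0)>c$.
\item Flips of a spin whose two neighbors on the square disagree have $W=c$.
\end{itemize}

For $T>0$ the critical flips have $p=1/2$ and $s^*=0$. Thus Eq.~\eqref{pin} holds, and so does Eq.~\eqref{sharp}, for any law of the couplings.

A path from $+$ to $-$ without supercritical flips contains two consecutive critical flips that take the number of negative spins from one to three. They act on two distinct sites. Conversely, any two distinct sites can be used in this way, with no other critical flip. Consequently, if a critical flip of $v$ costs $y_v$, then
\begin{equation}
\text{the optimal path costs the second smallest of the four numbers }y_v .
\label{second}
\end{equation}

\section{Dynamics of the pure Ising model}
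\label{sec_pure}

\subsection{Boundary free energy below $T_c$}

Here $\beta\Delta_{n+1}=K\ln\cosh\beta\Delta_n$, and $T<T_c$ means $\Delta_n\to\infty$. Since $\Delta_{n+1}\ge K(\Delta_n-T\ln2)$, we then have $\tau>0$ and
\begin{equation}
\beta\Delta_n=\beta\tau K^n+\frac K{K-1}\ln2+o(1).
\label{Deltapure}
\end{equation}
Fix $0\le s<1$ and set $\delta_n=\beta[\Delta_n-\Delta_n(s)]$. The concavity of $\Phi$ and its explicit form give, respectively,
\begin{equation}
\delta_{n+1}\ge\frac K2\tanh(\beta\Delta_n)\,\delta_n,\qquad
\delta_{n+1}=K\ln\frac{1+e^{\delta_n}}2-o(1).
\end{equation}
The second relation is, up to $o(1)$, a hierarchical wetting recursion \cite{DHV}. The first keeps $\delta_n$ bounded away from $0$. The second implies $\delta_{n+1}\ge\delta_n+K\ln\cosh(\delta_n/2)-o(1)$, so $\delta_n\to\infty$. It then gives $\delta_{n+1}\ge K(\delta_n-1)$, so $\delta_n\ge\kappa K^n$. Hence Eq.~\eqref{pin} holds whenever $|s^*|<1$.

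The first two derivatives of $\Delta_j(s)$ are $O(K^{2j})$. On compact subsets of $(-1,1)$, $R_j$ and its first two derivatives are therefore $O(e^{-\kappa K^j})$. Thus $g$ is twice continuously differentiable on $(-1,1)$, with $g''<0$, and locally uniformly
\begin{equation}
F_n(s)=K^ng(s)+o(1).
\label{Fpure}
\end{equation}
Finally, Eq.~\eqref{stable} of Appendix \ref{app_recross}, applied to $v=A$, gives $g(\pm(1-aT))>g(\pm1)$ for some $0<a<\beta$. The maximizer $s^*$ is therefore interior for every $p$, and Eq.~\eqref{sharp} applies.

\subsection{Prefactor at fixed temperature}

Fix a top flip, and put $\Psi(s)=H(\eta)+\lambda_v[(1-p)g(s)+p(g(-s)-\tau)]$. By Eqs.~\eqref{Deltapure} and \eqref{Fpure}, near $s^*$,
\begin{equation}
\frac{Z(\eta,s)}Z=({\rm const}+o(1))\,e^{-\beta N\Psi(s)} .
\end{equation}
Take $s=s^*+xT/\sqrt N$. This shows that, under $\langle\cdot\rangle_{s^*}$, the moment generating function of $h/\sqrt N$ converges to that of a centered Gaussian of variance $T|\Psi''(s^*)|$.

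Conditioning on the spins of level less than $n$ gives $|\langle e^{iyh}\rangle_{s^*}|\le e^{-\kappa N\sin^2(Jy)}$. Fourier inversion and dominated convergence then yield a local limit theorem. The field $h$ lies on a lattice of spacing $2J$, which does not depend on $n$. Each fixed value has probability
\begin{equation}
\frac{2J+o(1)}{\sqrt{2\pi NT|\Psi''(s^*)|}},
\end{equation}
and all values have probability $O(N^{-1/2})$. The function averaged in Eq.~\eqref{Q} is summable because $|s^*|<1$. Hence
\begin{equation}
Q_e=(a_e+o(1))\,N^{-1/2}e^{-\beta NW},\qquad 0<a_e<\infty .
\end{equation}

Short-circuit the subcritical flips, delete the supercritical ones, and give each critical flip the conductance $a_e$. Let $\Lambda_0$ be the effective conductance of this fixed network. It is positive by (b), and finite by section \ref{sec_lower}. Eq.~\eqref{sharp} gives, for every $K\ge2$ and $0<T<T_c$,
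\begin{equation}
\boxed{\ t_{eq}=({\cal A}+o(1))\,L^{d_s/2}\,e^{\beta cL^{d_s}},\qquad{\cal A}=\frac1{4\Lambda_0}\ }
\label{pure}
\end{equation}

For $K=2$, all the critical flips have the same flux $Q$, and $Z(\eta,0)/Z\simeq e^{-\beta cL}/8$. There are four configurations with two adjacent negative spins. Each is joined to either terminal by two critical flips, so $\Lambda\simeq4Q$. With $x_0=e^{-2\beta J}$ and $x_{j+1}=[2x_j/(1+x_j^2)]^2$, Eq.~\eqref{g} gives
\begin{equation}
\beta c=2\beta J-\ln2-\sum_{j\ge0}2^{-j}\ln\frac{1+x_j}{(1+x_j^2)^{3/2}},\qquad
{\cal A}=\frac{\sqrt{\pi T|g''(0)|/2}}{J\sum_{k\in\mathbb Z}1/\cosh(2\beta Jk)} .
\end{equation}

\subsection{Prefactor when the temperature vanishes first}

We now take $T\to0$ at fixed $n\ge2$, which is the regime of \cite{MG}. In this subsection the constants depend only on $K$.

Let $\cP_n$ be the set of configurations with $S_A=-1$, $S_B=+1$ and the minimal number $N$ of broken bonds. Its cardinality satisfies $\Omega_0=1$ and $\Omega_n=(2\Omega_{n-1})^K$. Hence
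\begin{equation}
\Omega_n\ge2^{K^n},\qquad\Omega_{n-1}^{K-1}=2^{N-K}.
\end{equation}

\emph{Lower bound.} As $T\to0$, we have $Z_r(1)\to1$, $Z_r(0)\simeq e^{-\beta JK^r}$ and $Z_r(-1)\simeq\Omega_re^{-2\beta JK^r}$. We use the test function \eqref{test} and the bound $Q\le Z(\eta,0)/Z$.

A middle flip with opposite poles has $Z(\eta,0)\simeq\Omega_{n-1}^{K-1}e^{-2\beta JN}$. A pole flip has $Z(\eta,0)\simeq\Omega_{n-1}^ke^{-\beta JN(1+2k/K)}$, which is asymptotically no larger when $k\ge K/2$. Hence $\cE(f^*)\le C\,2^Ne^{-2\beta JN}$ for small $T$.

\emph{Upper bound.} We construct a random sequence $X_0,\dots,X_{\ell_n}$ in $\cP_n$, with at most one flip per step and $\ell_n\le4(2K)^n$, having three properties:
\begin{itemize}
\item In $X_0$ the neighbors of $A$ are independent and uniform, and the other inner spins are positive.
\item $X_{\ell_n}$ is uniform on $\cP_n$, and it is independent of $X_0$ if $n\ge2$.
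\item Every value of every $X_i$ has probability at most $2^{K-N}$.
\end{itemize}

For $n=1$ take $\ell_1=0$. For $n\ge2$, first run independent copies of the sequence of order $n-1$ in the $K$ blocks adjacent to $A$, one after the other. Every state of an idle block has probability at most $2^{-N/K}$. Every state of the active block has probability at most $2^{K-N/K}$. The third property follows.

Next, move the branches one after the other to independent uniform minimal configurations. Two minimal configurations of a branch are joined by a sweep followed by a reversed sweep, and these stay minimal. Every joint state of the $K-1$ idle branches has probability at most $\Omega_{n-1}^{-(K-1)}=2^{K-N}$. Padding the paths to a common length gives $\ell_n\le K\ell_{n-1}+2(2K)^n$, which completes the construction.

Condition on the event that more than half of the neighbors of $A$ are positive in $X_0$. This event has probability at least $1/4$. Flipping $A$ in $X_0$ then brings the energy strictly below $2JN$, and a sweep leads to $+$ without raising it. The flips of this sweep carry a flux much larger than $e^{-2\beta JN}$. The flip of $A$ and each flip of the sequence carry a flux at least $e^{-2\beta JN}/(2Z)$.

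Let $\hat f$ be the average of $f$ over $\cP_n$. The Cauchy-Schwarz inequality along the random path gives
\begin{equation}
[f(+)-\hat f]^2\le\big[C(\ell_n+2)^2\,2^{-N}+o(1)\big]e^{2\beta JN}\cE(f).
\end{equation}
The same bound holds for $f(-)$, by exchanging the poles and reversing all spins. Every configuration descends to $+$ or $-$ without raising the energy, by a sweep and possibly a flip of $B$. Hence $\Var f\le2[f(+)-f(-)]^2+O(1)\,\cE(f)$ as $T\to0$. For every $K\ge2$ we conclude that
\begin{equation}
\boxed{\ \kappa\,2^{-L^{d_s}}\le\liminf_{T\to0}\frac{t_{eq}}{e^{2\beta JL^{d_s}}}\le\limsup_{T\to0}\frac{t_{eq}}{e^{2\beta JL^{d_s}}}\le C\,L^{2d_f}\,2^{-L^{d_s}}\ }
\label{zero}
\end{equation}
The prefactor is therefore not a power $L^\alpha$. It is exponentially small, because the wall can cross the system through exponentially many configurations of equal energy.

\section{Dynamics of the random ferromagnetic model}
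\label{sec_random}

We now determine the fluctuations of $\cB_{eq}$ for $K=2$. We assume that $J_-<J_+$ and that the couplings have a density bounded below on $[J_-,J_+]$. This includes the uniform law on $[1,2]$ used in \cite{MG}. Error terms in this section are meant in probability.

\subsection{Fluctuations of the domain-wall free energy}

Each coupling is a Lipschitz function of a standard Gaussian variable. Let $\partial_e$ denote the derivative with respect to this variable. By Eq.~\eqref{grad}, $\Delta_n$ is a Lipschitz function of the Gaussian variables, with constant $C2^{n/2}$. Gaussian concentration \cite{BLM} and $\overline{\Delta_n}\ge\tau2^n$ give, for $T>0$ and $\tau>0$,
\begin{equation}
\overline{e^{-\beta\Delta_n}}\le Ce^{-\kappa2^n}.
\label{conc}
\end{equation}

Following an idea from first-passage percolation \cite{BKS}, we also use Talagrand's inequality in its Gaussian form \cite{CL},
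\begin{equation}
\Var Y\le C\sum_e\frac{\|\partial_eY\|_2^2}{1+\ln(\|\partial_eY\|_2/\|\partial_eY\|_1)} .
\end{equation}
The $4^n$ bonds play equivalent roles in Eq.~\eqref{recD}. For $Y=\Delta_n$, Eq.~\eqref{grad} therefore gives $\|\partial_eY\|_1\le C2^{-n}$ and $\|\partial_eY\|_2^2\le C2^{-n}$. Either $\|\partial_eY\|_2^2\le2^{-3n/2}$, or the denominator is at least $\kappa n$. Thus $\Var\Delta_n\le C2^n/n$, uniformly in $T\ge0$.

By Eq.~\eqref{Rbound}, $\overline{\Delta_n}-\tau2^n=\sum_{j\ge n}2^{n-j}\,\overline{R_j(-1)}=o(2^{n/2})$. Hence
\begin{equation}
\Delta_n=\tau2^n+o(2^{n/2}).
\label{super}
\end{equation}

\subsection{Positive temperature}

Assume $T>0$ and $\tau>0$. For a critical flip of $v$, Eq.~\eqref{Q} with $s=0$ reads
\begin{equation}
-T\ln Q=\Delta_{n-1}+F_{n-1}^{(1)}(0)+F_{n-1}^{(2)}(0)-T\ln\left\langle\frac1{2\cosh\beta h}\right\rangle_0+O(1).
\label{Qrandom}
\end{equation}
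Here the two terms $F$ belong to the $1$-blocks adjacent to $v$, and $\Delta_{n-1}$ belongs to the other block with opposite poles.

We first bound the logarithm of the average. Let $h_j$ be the field on $A$ in $D_j$ at $s=0$, under the joint law of spins and disorder. Since $Z_j(0)$ does not depend on the sign of the other pole, $h_{j+1}$ has the law of
\begin{equation}
\varepsilon_1h_j^{(1)}+\varepsilon_2h_j^{(2)},\qquad{\rm Prob}(\varepsilon_i=-1)\le\overline{e^{-\beta\Delta_j}},
\end{equation}
where the signs $\varepsilon_i$ and the two fields are all independent. Thus
\begin{equation}
\Var h_{j+1}\le2\Big(\Var h_j+4\,\overline{e^{-\beta\Delta_j}}\,J_+^24^j\Big),
\end{equation}
and $\Var h_j=O(2^j)$ by Eq.~\eqref{conc}.

The field $h$ in Eq.~\eqref{Qrandom} is the difference of two independent copies of $h_{n-1}$, so its second moment is $O(L)$. Given the spins of level less than $n$, it is a sum of independent bounded terms. Its conditional variance is of order $L$, and its conditional mean is $O(L^{1/2})$ in probability. By the Berry-Esseen theorem, the event $|h|\le L^{1/4}$ has thermal probability at least of order $L^{-1/4}$. The logarithm in Eq.~\eqref{Qrandom} is therefore $O(L^{1/4})$.

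Next, iterating Eq.~\eqref{recF} gives
\begin{equation}
F_n(0)=\sum_{e\ni A}J_e-\sum_{j<n}\sum_{i=1}^{2^{n-j}}R_j^{(i)}(0),\qquad0\le R_j(0)\le T\ln2 ,
\end{equation}
where the terms with the same $j$ are independent. The mean of $F_n(0)$ is $2^ng(0)+O(1)$. Dropping the terms $j\ge k$ changes the centered variable by $O(2^{(n-k)/2})$ in $L^2$. It leaves a sum of $2^{n-k}$ independent copies of $F_k(0)$. Letting $n\to\infty$ and then $k\to\infty$, we find that $[F_n(0)-2^ng(0)]/2^{n/2}$ is asymptotically Gaussian, with variance
\begin{equation}
\sigma^2=\lim_{k\to\infty}2^{-k}\Var F_k(0).
\end{equation}
For a bond $e=(A,x)$, Griffiths' inequality gives $\partial F_n(0)/\partial J_e=\langle S_x\rangle_{s=1}\ge\tanh\beta J_-$. Projecting on the individual couplings yields $\sigma^2\ge\tanh^2(\beta J_-)\Var J>0$.

The truncated sums attached to different top sites, or to the two sides of one top site, involve disjoint bonds. With Eq.~\eqref{super}, a critical flip of $v$ therefore has
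\begin{equation}
-T\ln Q=cL+\sigma L^{1/2}\xi_v+o(L^{1/2}),
\end{equation}
where the four $\xi_v$ converge jointly to independent standard Gaussian variables.

In a finite network, $-\ln\Lambda$ differs by a bounded amount from the minimum over paths of the largest $-\ln Q$. Eqs.~\eqref{sharp} and \eqref{second} thus give the convergence in law, for $T>0$ in the ordered phase,
\begin{equation}
\boxed{\ \frac{\cB_{eq}-[g(0)+\tau/2]L}{\sigma L^{1/2}}\ \longrightarrow\ \text{second smallest of }\xi_1,\xi_2,\xi_3,\xi_4\ }
\label{lawT}
\end{equation}

\subsection{Zero temperature}

Put $r=J_-/J_+$. Take $S_B=+1$, and suppose that $b$ neighbors of $A$ are negative. Since the directed paths are disjoint, at least $b$ bonds not touching $A$ are broken. For $-r\le s<0$, their cost, at least $2bJ_-$, is no smaller than the gain, at most $2b|s|J_+$. Hence
\begin{equation}
F_n(s)=(1-s)\sum_{e\ni A}J_e\qquad\text{for }s\ge-r .
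\label{flat}
\end{equation}
For $s<-r$, a positive fraction of the neighbors gain energy by flipping alone, so $g(s)<\overline J(1-s)$.

It follows that the first inequality of Eq.~\eqref{ineq} is strict for $|s|>r$. The second is strict for $|s|\le r$, because $2\overline Jr<2J_-\le\tau$. Therefore $\gamma<c$, and the classification of section \ref{sec_K2} still holds, with $c=\overline J+\tau/2$.

\emph{Lower bound.} The larger of the energies before and after a flip is at least every weighted average of the two. A supercritical flip therefore requires an energy at least $(\tau+\gamma-o(1))L$.

For a critical flip of $v$, let $\Sigma_1\ge\Sigma_2$ be the sums of the couplings at $v$ in its two $1$-blocks. Eq.~\eqref{flat} at $s=\pm r$ shows that the flip requires an energy at least
\begin{equation}
\Delta_{n-1}+Y_v,\qquad Y_v=\Sigma_1+\Sigma_2+r(\Sigma_1-\Sigma_2).
\label{Y}
\end{equation}

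\emph{A configuration that attains the bound.} Align the inner spins of the two blocks at $v$ with their other poles, and put the two remaining blocks in their ground states. Then $|h_v|=\Sigma_1-\Sigma_2=O(L^{1/2})$.

Each neighbor $x$ of $v$ has a coupling $J_x$ to $v$ and a coupling $J_x'$ to one other site. Fix a small $\epsilon>0$. In the first block, a positive fraction of the neighbors have $J_x\ge J_+-\epsilon$ and $J_x'\le J_-+\epsilon$. Flip such neighbors until $|h_v|<2J_+$. Each flip lowers $|h_v|$ by $2J_x$ and breaks a bond of cost $2J_x'$. For both values of $S_v$, the resulting energy is at most
\begin{equation}
\Delta_{n-1}+\Sigma_1+\Sigma_2+\frac{J_-+\epsilon}{J_+-\epsilon}(\Sigma_1-\Sigma_2)+2J_+ .
\label{saddle}
\end{equation}

\emph{Paths that reach it.} Fix either value of $S_v$. We join this configuration to a ground state with the same top spins, without exceeding the energy \eqref{saddle}.

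\begin{enumerate}
\item In the block whose other pole is opposite to $S_v$, flip the untouched neighbors of $v$ that have $J_x>J_x'$. Each flip lowers the energy, and the total gain is at least $\kappa L$.
\item Bring the $m$-blocks to their ground states one at a time. By Appendix \ref{app_path}, the energy rises by at most $4J_+L2^{-m}$ on the way, which is less than $\kappa L$ for $m$ large. The final energy is $(\tau+o(1))L$.
\item Bring the $1$-blocks to their ground states one at a time. By Eqs.~\eqref{hs} and \eqref{frozen}, this can be done below the energy $(\tau+\mu/4+o(1))L$, and $\tau+\mu/4<c$.
\end{enumerate}

For a subcritical flip, apply Eq.~\eqref{Qbound} at $T=0$ with $\zeta$ uniform. It provides a configuration extending $\zeta$ whose energy is at most $(\gamma+J_+2^{-m/2}+o(1))L$, both before and after the flip. Steps 2 and 3 join both sides to ground states with the same top spins. For $m$ large, the energy stays below $(c-\kappa)L$.

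Since $\epsilon$ is arbitrary, Eqs.~\eqref{second}, \eqref{super} and \eqref{Y} show that $\cB_{eq}$ equals $\tau L/2$ plus the second smallest $Y_v$, up to $o(L^{1/2})$. The four $Y_v$ depend on disjoint sets of bonds. Let $\sigma_J^2=\Var J$, and let $\xi_i,\xi_i'$ be eight independent standard Gaussian variables. The central limit theorem gives, at $T=0$,
\begin{equation}
\boxed{\ \frac{\cB_{eq}-(\overline J+\tau/2)L}{\sigma_JL^{1/2}}\ \longrightarrow\ \text{second smallest of the four variables }\ \xi_i+\frac{J_-}{J_+}\,|\xi_i'|\ }
\label{law0}
\end{equation}

\subsection{Comparison with the restricted renormalization}

Neither limit law is Gaussian. As $x\to\infty$, the probability of a value below $-x$ is of order $x^{-2}e^{-x^2}$ in Eq.~\eqref{lawT}, and of order $x^{-4}e^{-x^2}$ in Eq.~\eqref{law0}. A Gaussian tail always carries the power $x^{-1}$.

For the uniform law on $[1,2]$ at $T=0$, the bounds $2J_-\le\tau\le2\,\overline{\min(J,J')}$ give
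\begin{equation}
\frac52\le c\le\frac{17}6,\qquad\lim_{L\to\infty}\frac{\cB_{dw}}L=\frac\mu2\ge\frac16 .
\end{equation}
The paths retained in \cite{MG} contain a wall lying flat against a pole, which forces $c\ge2\overline J=3$. The bulk barrier of \cite{MG} is also measured from such flat walls. Their energy exceeds that of a relaxed wall by an amount of order $L$, which is why the extensive term of $\cB_{dw}$ does not appear there.

\section{Conclusion}
\label{sec_conc}

On the diamond lattice, the barriers $\cB_{eq}$ and $\cB_{dw}$ are given at leading order by Eq.~\eqref{main}, for every $K\ge2$, every temperature and all couplings bounded away from zero and infinity. A domain wall faces a barrier of order $L^{d_s}$ as soon as there is disorder or a positive temperature. Thus $\psi=d_s$ on this lattice. The mechanism relies on sites of degree of order $L^{d_s}$, so it does not decide the conjecture of \cite{MGpsi} for Euclidean lattices.

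For the pure model, Eq.~\eqref{pure} gives $t_{eq}$ up to a factor $1+o(1)$ for all $0<T<T_c$, with the prefactor exponent $d_s/2$. In the zero-temperature limit, Eq.~\eqref{zero} replaces the power $L^\alpha$ by the entropic factor $2^{-L^{d_s}}$.

For the random model with $K=2$, Eqs.~\eqref{lawT} and \eqref{law0} give the limit laws of the barrier. They are not Gaussian, because the system selects the two cheapest of its four top spins for the critical flips. We have not determined the limit laws for $K\ge3$, the prefactor for $T\ge T_c$, or the exact power of $L$ in Eq.~\eqref{zero}.

\appendix

\section{A priori bound for a block}
\label{app_path}

This is the cut-width argument of \cite{BKMP}. Consider $D_q$ with frozen poles, and a sweep $v_1,\dots,v_V$, where $V\le(2K)^q$. Given two configurations $S$ and $S'$, let $X_k$ agree with $S'$ on $v_1,\dots,v_k$ and with $S$ elsewhere. Let $X_k'$ be obtained by exchanging the roles of $S$ and $S'$. Only $K^q$ bonds cross the cut, so
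\begin{equation}
U(X_k)+U(X_k')\le U(S)+U(S')+4J_+K^q .
\end{equation}
If $S'$ is a ground state, then $U(X_k)\le U(S)+4J_+K^q$. This is the bound used in section \ref{sec_random}.

Let $\pi$ be the Gibbs measure of the block. The map $(S,S')\mapsto(X_k,X_k')$ is a bijection, and all the rates are at least $\frac12e^{-2\beta J_+K^q}$. Hence
\begin{equation}
\Var f\le\frac V2\sum_k\sum_{S,S'}\pi(S)\pi(S')[f(X_k)-f(X_{k-1})]^2\le2Ve^{6\beta J_+K^q}\cE(f).
\end{equation}
With the spins of level at most $m$ frozen, the dynamics is a product over the $m$-blocks. Taking $q=n-m$ proves Eq.~\eqref{apriori}.

\section{Absence of recrossings}
\label{app_recross}

We prove the second inequality of Eq.~\eqref{recross} for $T>0$. Let $v$ be a top site. Let $\nu$ be the Gibbs measure conditioned on arbitrary values of the spins of level at most $n-2$. It is a product over copies of $D_2$.

A neighbor $x$ of $v$ has exactly one other neighbor $y$, which has level $n-1$. Given $S_y$, the mean of $S_vS_x$ is $\tanh\beta(J_x+J_x'S_vS_y)$. The event $S_y=S_v$ has $\nu$-probability bounded below. Hence, whatever the conditioning,
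\begin{equation}
\nu(S_vh_v)\ge\sum_xJ_x\tanh\beta(J_x-J_x')+\kappa N .
\end{equation}
The terms of the sum are bounded and independent, with mean $\frac12\overline{(J-J')\tanh\beta(J-J')}\ge0$. Almost surely, for large $n$, the right side is thus at least $\kappa N/2$.

Under $\nu$, the field $h_v$ is a sum of $O(N)$ independent bounded terms. Hoeffding's lemma \cite{BLM} provides $0<a<\beta$ and $\epsilon>0$ such that
\begin{equation}
\nu(w_v)\le\nu\big(e^{-aS_vh_v}\big)\le e^{-\epsilon N}.
\label{stable}
\end{equation}

Each copy of $D_2$ has a bounded number of states, with probabilities and rates bounded below. The Poincar\'e and logarithmic Sobolev inequalities pass to products \cite{DS}. If $\nu(\varphi)=0$, then both $\nu(\varphi^2)$ and ${\rm Ent}_\nu(\varphi^2)$ are therefore at most $C\cE_\nu(\varphi)$, where $\cE_\nu$ is the Dirichlet form of the unfrozen spins.

The entropy inequality \cite{BLM} reads
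\begin{equation}
\epsilon N\,\nu(w_v\varphi^2)\le{\rm Ent}_\nu(\varphi^2)+\nu(\varphi^2)\ln\nu\big(e^{\epsilon Nw_v}\big).
\end{equation}
Since $0\le w_v\le1$, Eq.~\eqref{stable} gives $\nu(e^{\epsilon Nw_v})\le1+e^{\epsilon N}\nu(w_v)\le2$. Taking $\varphi=f-f_{n-2}$ and averaging over the conditioning, we obtain
\begin{equation}
\langle w_v(f-f_{n-2})^2\rangle\le\frac CN\,\cE(f).
\end{equation}
On the other hand, Eqs.~\eqref{stable} and \eqref{apriori} give
\begin{equation}
\langle w_v(f_{n-2}-f_m)^2\rangle\le e^{-\epsilon N}\langle(f-f_m)^2\rangle\le e^{-\epsilon N}\theta_m\,\cE(f).
\end{equation}
Choose $m$ so that $6\beta J_+K^{-m}<\epsilon$. Then
\begin{equation}
\cE_v(f-f_m)\le2\langle w_v(f-f_m)^2\rangle\le\frac CN\,\cE(f).
\end{equation}
The triangle inequality for the seminorm $(\sum_{v\ \rm top}\cE_v)^{1/2}$ gives $\sum_{v\ \rm top}\cE_v(f_m)\le(1+CN^{-1/2})\,\cE(f)$, which is Eq.~\eqref{recross}.

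\end{document}
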